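\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title[Quantum spin chains without a zero-temperature limit]{Generic non-existence of the zero-temperature limit for some nearest-neighbour quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spin chain with a translation-invariant finite-range interaction has exactly one Gibbs state at each positive temperature. For classical chains these states are known to converge as the temperature tends to zero, while in two or more lattice dimensions convergence can fail. In this article we show that it can also fail in the remaining case, that of quantum chains. We exhibit a family of frustration-free nearest-neighbour interactions with four states per site, depending on a single angle, whose magnetisation converges when the angle is a rational multiple of $\pi$ but oscillates indefinitely for a residual set of angles of full Lebesgue measure. We also obtain examples with algebraic matrix entries, and finite-range examples with two states per site. The method is adapted from Morris's analysis of the lower spectral radius of a pair consisting of a rank-one matrix and a rotation.
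\end{abstract}

\maketitle

\section{Introduction}

A translation-invariant finite-range interaction on a chain with $d$ states per site is a Hermitian operator $h$ on $(\C^d)^{\otimes k}$ for some $k\geq 1$. For a finite interval $\Lambda\subset\Z$ let $H_\Lambda$ be the sum of the translates of $h$ which are supported in $\Lambda$. The \emph{Gibbs state} at inverse temperature $\beta>0$ is defined on local observables $X$ by
\begin{equation}\label{eq:gibbs}
\omega_\beta(X):=\lim_{\Lambda\uparrow\Z}\frac{\tr\left(Xe^{-\beta H_\Lambda}\right)}{\tr e^{-\beta H_\Lambda}}.
\end{equation}
H. Araki proved that this limit exists as the two endpoints of $\Lambda$ tend to $-\infty$ and $+\infty$, that it depends analytically on $\beta$, and that the translation-invariant state $\omega_\beta$ is the only KMS state at that temperature \cite{Ar69,Ar75}. Every accumulation point of $\omega_\beta$ as $\beta\to\infty$ is a ground state (see e.g. \cite{BrRo97}). We will say that the \emph{zero-temperature limit exists} if $\omega_\beta(X)$ converges as $\beta\to\infty$ for every local observable $X$, so that cooling selects one definite ground state.

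The existence of this limit has been studied in detail for \emph{classical} interactions, that is, those which are diagonal in the standard product basis. In one lattice dimension the outcome is positive:
\begin{theorem}[\cite{Br03}, see also \cite{ChGaUg11,Le05}]\label{th:bremont}
The zero-temperature limit exists for every classical translation-invariant finite-range interaction on $\Z$ with finitely many states per site.
\end{theorem}
Several of these hypotheses are known to be necessary. A. van Enter and W. Ruszel \cite{EnRu07} gave examples without a limit in which the spins are continuous. J.-R. Chazottes and M. Hochman \cite{ChHo10} gave examples on $\Z$ with exponentially decaying interactions of infinite range, and D. Coronel and J. Rivera-Letelier \cite{CoRi15} showed in both settings that divergence can be arranged along any prescribed sequence of temperatures. Finite-range examples were constructed on $\Z^3$ in \cite{ChHo10}, and subsequently on $\Z^2$ in \cite{BaBiDaTh24,ChSh20}; these rely on tilings which simulate Turing machines, as does the description of the possible sets of accumulation points in \cite{GaSaTa23}.

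Since a classical interaction is a special case of a quantum one, these results leave just one case of the problem for finite-range interactions with finitely many states per site. To our knowledge it has not previously been decided.
\begin{question}\label{qu:main}
Does the zero-temperature limit exist for every translation-invariant finite-range quantum spin chain?
\end{question}

We will answer Question \ref{qu:main} negatively by means of an explicit model. Write $\C^4=V\oplus\C e_+\oplus\C e_-$ as an orthogonal sum, where $V=\C^2$. We think of a site with state in $V$ as carrying a spin, and of a site in the state $e_s$ as an \emph{impurity of type} $s\in\{+,-\}$. For a unit vector $u\in V$ let $Q(u)$ be the orthogonal projection of $V$ onto $u^\perp$, and let $F$ be the flip $u\otimes v\mapsto v\otimes u$ on $V\otimes V$. Given $\alpha\in\R$, define
\[R:=\begin{pmatrix}1&0\\0&e^{i\pi\alpha}\end{pmatrix},\quad a_+=b_+:=\frac{1}{\sqrt5}\begin{pmatrix}2\\1\end{pmatrix},\quad a_-:=\frac{1}{\sqrt5}\begin{pmatrix}1\\2\end{pmatrix},\quad b_-:=\frac{1}{\sqrt5}\begin{pmatrix}1\\-2\end{pmatrix}.\]
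\begin{definition}\label{de:model}
The interaction $h_\alpha$ is the block-diagonal operator on $\C^4\otimes\C^4$ which acts as
\[\begin{array}{ll}
(1\otimes R)(1-F)(1\otimes R^{-1})&\text{on }V\otimes V,\\[2pt]
Q(Ra_s)&\text{on }e_s\otimes V\cong V,\\[2pt]
Q(R^{-1}b_s)&\text{on }V\otimes e_s\cong V,\\[2pt]
1-|\langle Ra_s,b_{s'}\rangle|^2&\text{on }\C\, e_s\otimes e_{s'},
\end{array}\]
for all $s,s'\in\{+,-\}$. The observable $\sigma$ on $\C^4$ acts as $\mathrm{diag}(1,-1)$ on $V$ and satisfies $\sigma e_s=\mu_se_s$, where $\mu_\pm:=\langle a_\pm,\sigma a_\pm\rangle=\pm\frac35$. The \emph{magnetisation} $m(\alpha,\beta)$ is the value $\omega_\beta(\sigma)$ for the interaction $h_\alpha$.
\end{definition}
This is a spin-$\frac12$ Heisenberg ferromagnet, twisted through the angle $\pi\alpha$ along each bond, together with impurities which pin the adjacent spins. We have $0\leq h_\alpha\leq 2$. The model is frustration-free, since the product states $\bigotimes_j R^ju$ have zero energy on every bond. Our main result is the following:
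\begin{theorem}\label{th:main}
The magnetisation of the chain $h_\alpha$ has the following properties.
\begin{enumerate}
\item[(i)] If $\alpha=p/q$ in least terms, then $\lim_{\beta\to\infty}m(\alpha,\beta)=(-1)^p\frac35$.
\item[(ii)] There is a dense $G_\delta$ subset of $\R$, of full Lebesgue measure, on which
\[\liminf_{\beta\to\infty}m(\alpha,\beta)\leq-\tfrac35\qquad\text{and}\qquad\limsup_{\beta\to\infty}m(\alpha,\beta)\geq\tfrac35.\]
\item[(iii)] The inequalities in \textup{(ii)} hold with $\frac12$ in place of $\frac35$ for $\alpha=\frac12(\sqrt{N^2+4}-N)$ whenever $N$ is a sufficiently large even integer, and also for some $\alpha$ such that all matrix entries of $h_\alpha$ are algebraic.
\item[(iv)] For every sequence $\beta_n\to\infty$ there is a dense $G_\delta$ set of $\alpha$ for which the inequalities in \textup{(ii)} hold along that sequence.
\end{enumerate}
\end{theorem}
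The smallest possible number of states per site is enough if a longer range is allowed, and with more states per site every irrational parameter can be made to fail:
\begin{corollary}\label{co:main}
There exists a translation-invariant interaction with two states per site, supported on $16$ consecutive sites, for which the zero-temperature limit does not exist. There also exists a family of nearest-neighbour interactions, depending analytically on $\xi\in\R$, for which the limit fails to exist at every irrational $\xi$.
\end{corollary}
We do not know whether there is a nearest-neighbour example with two or three states per site, and we do not obtain an example with rational matrix entries.

The idea of the proof is taken from work of I. D. Morris \cite{Mo17} on the lower spectral radius of a pair consisting of a rank-one matrix $H$ and a rotation $R$. In that work the occurrences of $H$ split the spectral radius of a long product into scalar factors $\rho(HR^\ell)$, and each factor is comparable to the distance from $\ell$ times the angle of rotation to a fixed arithmetic progression. A factor vanishes for a dense set of angles, and at other angles the behaviour is read off from the continued fraction. (The same kind of pair is studied in control theory in \cite{DeZh25}, and Diophantine properties of a rotation govern an example of repeated quantum measurement in \cite{BeCuJaPi21}.) In our model the impurities play the role of $H$. They split the partition function into factors, and the lowest energy of a segment of length $\ell$ is comparable to $\rho(HR^\ell)^2/\ell$ for a suitable rank-one matrix $H$. A vanishing factor now means that impurities can be inserted at no cost, which produces entropy. When $\alpha$ is close to $p/q$, the parity of $p$ decides which type of impurity produces more of it, and that type determines the magnetisation in the range $q^3\ll\beta\ll q|q\alpha-p|^{-2}$. In \cite{Mo17} exponentially good approximations are needed, so that measure and category give opposite answers. Here approximations of order $q^{-2}$ suffice, and the two answers agree.

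Two other ingredients have precedents. The division of a chain into segments by marker states was used in \cite{BaCuLuPe20} to prove that the spectral gap is undecidable in one dimension, and twisted ferromagnets appear in the classification of frustration-free spin-$\frac12$ chains in \cite{BrGo15}.

The article is organised as follows. In \S2 we express the pressure in terms of individual segments, and in \S3 we estimate the contribution of one segment. In \S4 we determine the magnetisation near a rational value of $\alpha$. The necessary facts on rational approximation are proved in \S5, the passage to two states per site is made in \S6, and in \S7 we deduce Theorem \ref{th:main} and Corollary \ref{co:main}.

\section{Preliminaries}

In this section we reduce the study of the magnetisation to that of a $2\times2$ matrix of generating functions. We will frequently use the fact that $\tr e^X\leq\tr e^Y$ whenever $X\leq Y$ are Hermitian matrices. A subscript $j$ on a single-site operator indicates the site on which it acts. For fixed $\alpha$ and $\beta$, and for $\lambda\in\R$, define
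\[\Xi_n(\lambda):=\tr\exp\Big(-\beta H_{[1,n]}+\lambda\sum_{j=1}^n\sigma_j\Big),\qquad P(\lambda):=\lim_{n\to\infty}\frac1n\log\Xi_n(\lambda).\]
We first record some standard properties of the pressure $P$.
\begin{lemma}\label{le:pressure}
The limit $P(\lambda)$ exists, and satisfies $P(\lambda)\geq-|\lambda|$ and $\Xi_n(\lambda)\leq e^{2\beta+nP(\lambda)}$ for all $n\geq1$. Moreover
\begin{equation}\label{eq:tangent}
P(\lambda)-P(0)\geq\lambda\, m(\alpha,\beta).
\end{equation}
\end{lemma}
\begin{proof}
Since $h_\alpha\leq2$ the sequence $e^{-2\beta}\Xi_n(\lambda)$ is supermultiplicative, and it is at most $(4e^{|\lambda|})^n$. Fekete's lemma gives the existence of the limit and the bound on $\Xi_n$. Since $H_{[1,n]}$ has a zero eigenvalue and $\|\sigma\|=1$, we have $\Xi_n(\lambda)\geq e^{-|\lambda|n}$. By the Peierls--Bogoliubov inequality, $\log\Xi_n(\lambda)-\log\Xi_n(0)$ is at least $\lambda$ times the expectation of $\sum_j\sigma_j$ in the Gibbs state on $[1,n]$. By \eqref{eq:gibbs} this expectation is $n\,m(\alpha,\beta)+o(n)$, and \eqref{eq:tangent} follows.
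\end{proof}

For unit vectors $a,b\in V$ write $\delta(a,b):=(1-|\langle a,b\rangle|^2)^{1/2}=|\det(a,b)|$. For $\ell\geq2$ define an operator on $V^{\otimes(\ell-1)}$ by
\begin{equation}\label{eq:K}
K_\ell(a,b):=Q(a)_1+\sum_{j=1}^{\ell-2}(1-F_j)+Q(b)_{\ell-1},
\end{equation}
where $F_j$ is the flip of the sites $j$ and $j+1$. Let $K_1(a,b)$ be the scalar $\delta(a,b)^2$, acting on $V^{\otimes 0}=\C$. For $s,s'\in\{+,-\}$ and $t\in\R$ put
\begin{align*}
Z_{ss'}(\ell,\lambda)&:=\tr\exp\Big(-\beta K_\ell(a_s,R^{-\ell}b_{s'})+\lambda\Big(\mu_s+\sum_{j=1}^{\ell-1}\sigma_j\Big)\Big),\\
G_{ss'}(t,\lambda)&:=\sum_{\ell=1}^\infty e^{-t\ell}Z_{ss'}(\ell,\lambda)\in(0,\infty].
\end{align*}
\begin{lemma}\label{le:renewal}
If both row sums of the matrix $G(t,\lambda)$ are less than $1$, then $P(\lambda)\leq t$. If one of its diagonal entries is at least $1$, then $P(\lambda)\geq t$.
\end{lemma}
\begin{proof}
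Let $W_L$ be the trace of $\exp(-\beta H_{[0,L]}+\lambda\sum_{j=0}^{L-1}\sigma_j)$ over the invariant subspace in which the sites $0$ and $L$ are impurities. This subspace is $\C^2\otimes(\C^4)^{\otimes(L-1)}\otimes\C^2$, and the exponent differs from the one defining $\Xi_{L-1}(\lambda)$ by an operator of norm at most $4\beta+|\lambda|$. Hence $L^{-1}\log W_L\to P(\lambda)$.

Both $h_\alpha$ and $\sigma$ preserve the positions and the types of the impurities. Fix the positions $0=x_0<\cdots<x_k=L$ and the types $s_0,\ldots,s_k$. On the corresponding subspace the exponent is a sum of $k$ terms which act on disjoint sets of spins, one for each pair of consecutive impurities. Consider such a pair, with types $s,s'$ and at distance $\ell$. Conjugate the part of the Hamiltonian which lies between them by $U:=R\otimes R^2\otimes\cdots\otimes R^{\ell-1}$, that is, apply $X\mapsto U^{-1}XU$. Since $F$ commutes with $R^j\otimes R^j$, each bond between two spins becomes $1-F_j$. The two end terms become $Q(a_s)_1$ and $Q(R^{-\ell}b_{s'})_{\ell-1}$, and each $\sigma_j$ is unchanged. We therefore obtain $K_\ell(a_s,R^{-\ell}b_{s'})$, and this is also true for $\ell=1$. Thus the subspace contributes $\prod_{i=1}^kZ_{s_{i-1}s_i}(x_i-x_{i-1},\lambda)$ to $W_L$, and
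\[\sum_{L=1}^\infty e^{-tL}W_L=\sum_{k=1}^\infty\sum_{s,s'}\big(G(t,\lambda)^k\big)_{ss'}.\]
The right-hand side converges under the first hypothesis and diverges under the second.
\end{proof}

Let $\delta_{ss'}(\ell):=\delta(a_s,R^{-\ell}b_{s'})=|\det(R^\ell a_s,b_{s'})|$. This is the spectral radius of $HR^\ell$, where $H$ is the rank-one map $v\mapsto\det(v,b_{s'})a_s$. The next lemma is the counterpart of the comparison made in \cite[\S2]{Mo17}.
\begin{lemma}\label{le:mismatch}
Define $d_+(\ell):=\dist(\ell\alpha,2\Z)$ and $d_-(\ell):=\dist(\ell\alpha,1+2\Z)$. Then
\[\tfrac45d_s(\ell)\leq\delta_{ss}(\ell)\leq2d_s(\ell),\qquad\text{and}\qquad\delta_{ss'}(\ell)\geq\tfrac35\quad\text{if }s\neq s'.\]
\end{lemma}
\begin{proof}
With $z:=e^{i\pi\ell\alpha}$, the numbers $5\delta_{++}$, $5\delta_{--}$, $5\delta_{+-}$ and $5\delta_{-+}$ are respectively $|2-2z|$, $|2+2z|$, $|4+z|$ and $|1-4z|$. The last two are at least $3$. The first two give $\delta_{ss}(\ell)=\frac45\sin(\frac\pi2d_s(\ell))$, and $x\leq\sin(\frac\pi2x)\leq\frac\pi2x$ for $x\in[0,1]$.
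\end{proof}

\section{On the energy of a single segment}

In this section we estimate the operator \eqref{eq:K}. Throughout, $a,b\in V$ are unit vectors, $\ell\geq1$, and we abbreviate $K:=K_\ell(a,b)$ and $\delta:=\delta(a,b)$. We also write $Y:=\sum_{j=1}^{\ell-1}Q(a)_j$ for the operator which counts the spins orthogonal to $a$.
\begin{lemma}\label{le:energy}
The least eigenvalue of $K$ lies between $\delta^2/\ell$ and $3\delta^2/\ell$, and $Y\leq\frac12\ell^2K$.
\end{lemma}
\begin{proof}
The case $\ell=1$ is trivial, so let $\ell\geq2$. Let $\Psi$ be a unit vector, let $E_0,\ldots,E_{\ell-1}$ be the expectations in $\Psi$ of the $\ell$ terms of \eqref{eq:K} in order, and let $E$ be their sum. Put $y_j:=\|Q(a)_j\Psi\|$, so that $y_1=\sqrt{E_0}$. The operator $1-F$ is twice the projection onto the antisymmetric unit vector of $V\otimes V$, in which $Q(a)\otimes1$ has expectation $\frac12$. Hence $(1-F_j)Q(a)_j(1-F_j)=1-F_j$. Since $Q(a)_{j+1}=F_jQ(a)_jF_j$, it follows that
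\[y_{j+1}=\|Q(a)_jF_j\Psi\|\leq y_j+\|Q(a)_j(1-F_j)\Psi\|=y_j+\sqrt{E_j}.\]
Therefore $y_j\leq\sum_{i<j}\sqrt{E_i}\leq\sqrt{jE}$, and summing the squares gives $Y\leq\frac12\ell^2K$.

The $2\times2$ Hermitian matrix $Q(a)-Q(b)$ has trace zero, and its square has trace $2\delta^2$. Its square is therefore $\delta^2$ times the identity, so that
\[\delta=\|(Q(a)-Q(b))_{\ell-1}\Psi\|\leq y_{\ell-1}+\sqrt{E_{\ell-1}}\leq\sum_{i=0}^{\ell-1}\sqrt{E_i}\leq\sqrt{\ell E}.\]
This proves $K\geq\delta^2/\ell$. For the other bound, multiply $b$ by a phase so that $b=a\cos\phi+a'\sin\phi$, where $a'$ is a unit vector orthogonal to $a$ and $\phi=\arcsin\delta\leq\frac\pi2\delta$. In the product state whose $j$th factor is $a\cos(j\phi/\ell)+a'\sin(j\phi/\ell)$, each term of \eqref{eq:K} has expectation $\sin^2(\phi/\ell)$. The total is at most $\phi^2/\ell\leq3\delta^2/\ell$.
\end{proof}

We deduce estimates which are accurate when $\ell$ is somewhat smaller than $\sqrt\beta$.
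\begin{lemma}\label{le:short}
For every $\beta>0$ we have
\begin{equation}\label{eq:short}
\exp\Big(-\frac{3\beta\delta^2}{\ell}\Big)\leq\tr e^{-\beta K}\leq\exp\Big(-\frac{\beta\delta^2}{2\ell}+\ell e^{-\beta/\ell^2}\Big),
\end{equation}
and for every $\varepsilon>0$ we have
\begin{equation}\label{eq:field}
\pm\sum_{j=1}^{\ell-1}\big(\sigma_j-\langle a,\sigma a\rangle\big)\leq\varepsilon\ell+\frac{\ell^2}{2\varepsilon}K.
\end{equation}
\end{lemma}
\begin{proof}
The lower bound in \eqref{eq:short} is immediate from Lemma \ref{le:energy}. The same lemma gives $K\geq\delta^2/(2\ell)+Y/\ell^2$, and the upper bound follows because $\tr e^{-\beta Y/\ell^2}=(1+e^{-\beta/\ell^2})^{\ell-1}$. If $u\in V$ is a unit vector then $Q(a)-Q(u)$ has trace norm $2\delta(a,u)$, so
\[|\langle u,\sigma u\rangle-\langle a,\sigma a\rangle|\leq2\delta(a,u)\leq\varepsilon+\varepsilon^{-1}\langle u,Q(a)u\rangle.\]
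Thus $\pm(\sigma-\langle a,\sigma a\rangle)\leq\varepsilon+\varepsilon^{-1}Q(a)$ on $V$. Summing over the sites and applying Lemma \ref{le:energy} gives \eqref{eq:field}.
\end{proof}

For long segments we use a crude form of a known lower bound for the energy of the Heisenberg ferromagnet in terms of its total spin (compare \cite{CoGiSe15}).
\begin{lemma}\label{le:long}
Let $r$ be a positive integer such that $re^{-\beta/(4r^2)}\leq\frac12$. If $\ell>r$, then $\tr e^{-\beta K}\leq(2r+2)^{2\ell/r}$.
\end{lemma}
\begin{proof}
Divide the $\ell-1$ sites into at most $2\ell/r$ intervals, each containing at most $r$ sites. Discarding the two end terms of $K$ and the bonds between different intervals can only increase the trace. It therefore suffices to show that $\tr e^{-\beta B}\leq2r+2$, where $B:=\sum_{j=1}^{n-1}(1-F_j)$ acts on $V^{\otimes n}$ and $n\leq r$.

The flip $F_{ij}$ of two arbitrary sites is a product of adjacent flips in which each $F_k$ occurs at most twice. By telescoping, $\|(1-F_{ij})\Psi\|\leq2\sum_k\|(1-F_k)\Psi\|$ for every $\Psi$. Squaring, and using $(1-F)^2=2(1-F)$, we obtain $1-F_{ij}\leq4nB$. Hence $\sum_{i<j}(1-F_{ij})\leq2n^3B$. Now $V^{\otimes n}$ is the orthogonal sum of the subspaces of total spin $\frac n2-k$ for $0\leq k\leq\frac n2$. The $k$th of these has dimension at most $(n+1)\binom nk$, and on it $\sum_{i<j}(1-F_{ij})$ is the scalar $k(n-k+1)\geq kn/2$. Consequently
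\[\tr e^{-\beta B}\leq(n+1)\sum_{k\geq0}\big(ne^{-\beta/(4n^2)}\big)^k\leq2r+2.\qedhere\]
\end{proof}

\section{Behaviour near a rational twist}

The purpose of this section is to prove the following proposition. It is essential that the constant $A$ does not depend on the fraction $p/q$.
\begin{proposition}\label{pr:window}
For every $\varepsilon>0$ there exists $A\geq1$ with the following property. If $p$ and $q\geq1$ are coprime integers, and if
\begin{equation}\label{eq:window}
\beta\geq Aq^3\qquad\text{and}\qquad A\beta|q\alpha-p|^2\leq q,
\end{equation}
then $|m(\alpha,\beta)-(-1)^p\frac35|<\varepsilon$.
\end{proposition}
It is convenient to argue with sequences. Let us call a sequence of quadruples $(\alpha,\beta,p,q)$ \emph{admissible} if $p$ and $q\geq1$ are coprime, the parity of $p$ is constant, and
\[\beta/q^3\to\infty,\qquad\beta\eta^2/q\to0,\qquad\text{where }\eta:=|q\alpha-p|.\]
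We suppress the index of the sequence, and all limits in this section are taken along it. Note that $\beta\to\infty$, and that $(q\eta)^2=(\beta\eta^2/q)(q^3/\beta)\to0$. Identifying the types $\pm$ with the integers $\pm1$, define for $t>0$
\[g_s(t):=\sum_{k\geq1\colon(-1)^{kp}=s}e^{-kt}.\]
\begin{lemma}\label{le:limitG}
Let $t>|\lambda|$. Along every admissible sequence, $G_{ss}(t/q,\lambda/q)\to g_s(t-\lambda\mu_s)$, and $G_{ss'}(t/q,\lambda/q)\to0$ if $s\neq s'$.
\end{lemma}
\begin{proof}
Fix $s$ and $s'$. Write $T(\ell):=e^{-t\ell/q}Z_{ss'}(\ell,\lambda/q)$, $K:=K_\ell(a_s,R^{-\ell}b_{s'})$ and $u:=t-|\lambda|>0$. Since $\mu_s+\sum_j\sigma_j$ has norm at most $\ell$, we have $T(\ell)\leq e^{-u\ell/q}\tr e^{-\beta K}$. Let $r:=\lfloor\beta^{2/5}\rfloor$. Eventually $q\leq\beta^{1/3}$, so that $r/q\geq\frac12\beta^{1/15}$, while $\beta/r^2\geq\beta^{1/5}$.

We first discard the long segments. Eventually Lemma \ref{le:long} applies and $2r^{-1}\log(2r+2)\leq u/(2q)$, whence
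\[\sum_{\ell>r}T(\ell)\leq\sum_{\ell>r}e^{-u\ell/(2q)}\leq\frac{2q}{u}e^{-ur/(2q)}\to0.\]
Since $re^{-\beta/r^2}\to0$, it follows from \eqref{eq:short} that eventually
\begin{equation}\label{eq:T}
T(\ell)\leq2\exp\Big(-\frac{u\ell}{q}-\frac{\beta\delta_{ss'}(\ell)^2}{2\ell}\Big)\qquad\text{for all }\ell\leq r.
\end{equation}
If $s\neq s'$ then Lemma \ref{le:mismatch} gives $\sum_{\ell\leq r}T(\ell)\leq2re^{-9\beta/(50r)}\to0$, as required. For the rest of the proof we assume that $s=s'$.

Let $I_k:=\{\ell\colon(k-1)q<\ell\leq kq\}$, and let $S_k$ be the sum of $T(\ell)$ over those $\ell\in I_k$ with $\ell\leq r$. Once $q\eta\leq\frac12$ we have $\dist(j\alpha,\Z)\geq1/q-\eta\geq1/(2q)$ for $0<j<q$. The points $\ell\alpha$ with $\ell\in I_k$ are then $1/(2q)$-separated modulo $1$. If we list $I_k$ as $\ell_0,\ldots,\ell_{q-1}$ in increasing order of $\dist(\ell\alpha,\Z)$, it follows that $\dist(\ell_i\alpha,\Z)\geq i/(4q)$. By Lemma \ref{le:mismatch} this gives $\delta_{ss}(\ell_i)\geq i/(5q)$. Writing $\kappa:=\beta/(50q^3)\to\infty$, we deduce from \eqref{eq:T} that
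\begin{equation}\label{eq:Ti}
T(\ell_i)\leq2e^{-u(k-1)}e^{-\kappa i^2/k}\qquad\text{whenever }\ell_i\leq r.
\end{equation}
In particular, from some point of the sequence onwards, $S_k\leq2(k+1)e^{-u(k-1)}$ for all $k\geq1$ simultaneously. By dominated convergence it remains only to find the limit of $S_k$ for each fixed $k$.

Fix $k$. Eventually $kq\leq r$ and $\dist(kq\alpha,\Z)\leq k\eta<1/(4q)$, so that $\ell_0=kq$. By \eqref{eq:Ti} the sum of the terms with $i\geq1$ tends to zero, and we are left with the single term $\ell=kq$. Here $|\ell\alpha-kp|=k\eta$. If $(-1)^{kp}\neq s$ then $d_s(\ell)\to1$, and $T(\ell)\to0$ by \eqref{eq:T} since $\beta/q\to\infty$.

Suppose finally that $(-1)^{kp}=s$. Then $\delta_{ss}(\ell)\leq2k\eta$, so $\beta\delta_{ss}(\ell)^2/\ell\leq4k\beta\eta^2/q\to0$. By \eqref{eq:short} we conclude that $\tr e^{-c\beta K}\to1$ for each constant $c>0$. Let $\varepsilon>0$. Eventually $|\lambda|k^2q/(2\varepsilon)\leq\beta/2$, and then \eqref{eq:field} yields
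\[e^{\lambda k\mu_s-|\lambda|k\varepsilon}\tr e^{-3\beta K/2}\leq Z_{ss}(kq,\lambda/q)\leq e^{\lambda k\mu_s+|\lambda|k\varepsilon}\tr e^{-\beta K/2}.\]
As $\varepsilon$ is arbitrary, $T(kq)\to e^{-k(t-\lambda\mu_s)}$. Summing over $k$ completes the proof.
\end{proof}

We next compare the two types of impurity.
\begin{lemma}\label{le:limitP}
For every admissible sequence there exist $t_*,\lambda_0>0$ such that
\[qP(\lambda/q)\to t_*+(-1)^p\tfrac35\lambda\qquad\text{whenever }|\lambda|\leq\lambda_0.\]
\end{lemma}
\begin{proof}
Let $s:=(-1)^p$, and let $t_*$ be the solution of $g_s(t_*)=1$. If $p$ is even then $t_*=\log2$ and $g_{-s}$ is identically zero. If $p$ is odd then $t_*=\log\frac{1+\sqrt5}{2}$ and $g_{-s}(t_*)=e^{-t_*}g_s(t_*)<1$. In either case we may choose $\lambda_0\in(0,t_*/4)$ such that $g_{-s}(t_*-2\lambda_0)<1$.

Let $|\lambda|\leq\lambda_0$ and $t_\lambda:=t_*+\lambda\mu_s$, and note that $t_\lambda>|\lambda|$. If $t>t_\lambda$ then $g_s(t-\lambda\mu_s)<1$ and $g_{-s}(t-\lambda\mu_{-s})\leq g_{-s}(t_*-2\lambda_0)<1$. By Lemma \ref{le:limitG} both row sums of $G(t/q,\lambda/q)$ are eventually less than $1$, so $qP(\lambda/q)\leq t$ by Lemma \ref{le:renewal}. If $|\lambda|<t<t_\lambda$ then $g_s(t-\lambda\mu_s)>1$, and the same two lemmas show that eventually $qP(\lambda/q)\geq t$.
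\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:window}]
Suppose that the statement fails for some $\varepsilon>0$. Choosing a counterexample for each $A=1,2,\ldots$ and passing to a subsequence, we obtain an admissible sequence along which $|m(\alpha,\beta)-(-1)^p\frac35|\geq\varepsilon$. On the other hand \eqref{eq:tangent} gives
\[\frac{qP(0)-qP(-\lambda_0/q)}{\lambda_0}\leq m(\alpha,\beta)\leq\frac{qP(\lambda_0/q)-qP(0)}{\lambda_0},\]
and by Lemma \ref{le:limitP} both bounds converge to $(-1)^p\frac35$. This is a contradiction.
\end{proof}

\section{Rational approximation with numerators of both parities}

For $\varepsilon\in(0,1]$ let $\mathcal{D}(\varepsilon)$ be the set of all $\alpha\in\R$ such that the inequality $q|q\alpha-p|<\varepsilon$ has infinitely many solutions in coprime integers $p$ and $q\geq1$ with $p$ even, and also infinitely many with $p$ odd. In this section we show that $\mathcal{D}(\varepsilon)$ is large.

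We will use the following standard facts about the convergents $p_k/q_k$ of an irrational number $\xi$, for which see \cite{Kh97}. The vectors $(q_k,p_k)$ and $(q_{k+1},p_{k+1})$ form a basis of $\Z^2$. The numbers $\gamma_k:=q_k\xi-p_k$ alternate in sign and satisfy $|\gamma_{k+1}|<|\gamma_k|<1/q_{k+1}$. The proof of our first lemma is the density argument of J. W. S. Cassels \cite{Ca50}.
\begin{lemma}\label{le:ae}
Each set $\mathcal{D}(\varepsilon)$ is a $G_\delta$ set of full Lebesgue measure.
\end{lemma}
\begin{proof}
Fix a parity and an integer $n\geq1$. Let $O_n$ be the union of the open intervals with centre $p/q$ and radius $\varepsilon/q^2$, taken over all fractions in least terms such that $q\geq n$ and $p$ has the given parity. The set $\mathcal{D}(\varepsilon)$ is the intersection of these open sets over all $n$ and both parities, so it suffices to show that $O_n$ has full measure.

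Let $\alpha$ be irrational. Infinitely many convergents of $\alpha$ have odd numerator. Infinitely many convergents of $\alpha/2$ have odd denominator, and on doubling these we obtain fractions in least terms with even numerator. For either parity there are thus infinitely many $p/q$ with $|\alpha-p/q|<2/q^2$. When $q\geq n$, the interval with centre $p/q$ and radius $2/q^2$ contains $\alpha$, and a proportion at least $\varepsilon/2$ of it lies in $O_n$. Hence no irrational number is a density point of $\R\setminus O_n$, and this set is null by the Lebesgue density theorem.
\end{proof}

Little is known about the continued fraction of an irrational number $\alpha$ for which $e^{i\pi\alpha}$ is algebraic. The following lemma allows us to do without such information.
\begin{lemma}\label{le:affine}
For each $\varepsilon\in(0,1]$ there is a finite set $\mathcal{F}$ of affine maps $\R\to\R$ with rational coefficients such that, for every irrational $\xi$, some $f\in\mathcal{F}$ satisfies $f(\xi)\in\mathcal{D}(\varepsilon)$.
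\end{lemma}
\begin{proof}
Fix an integer $n>2/\varepsilon$. Let $\mathcal{F}$ consist of the maps $\xi\mapsto(c\xi-b)/d+j$, where $c,d\geq1$, $cd\leq n^3$, $0\leq b<d$ and $j\in\{0,1\}$ are integers. Given an irrational $\xi$, write $v_k:=(q_k,p_k)$, and define $\Phi(x,y):=|x|\cdot|x\xi-y|$.

Let $k\geq1$ and $\rho:=|\gamma_{k+1}/\gamma_k|\in(0,1)$. By Dirichlet's theorem there is a positive integer $D_0\leq n^2$ with $\dist(D_0\rho,\Z)<n^{-2}$. Put $D:=nD_0$, and choose an integer $D'\in[0,D]$ with $|D\rho-D'|<1/n$. The vector $w_k:=Dv_{k+1}+D'v_k$ has first coordinate between $q_k$ and $2Dq_{k+1}$, and $|D\gamma_{k+1}+D'\gamma_k|<|\gamma_k|/n$. Therefore
\[\Phi(w_k)<2D/n,\qquad\Phi(v_k)<1\leq D/n.\]
The lattice generated by $v_k$ and $w_k$ has index $D\leq n^3$ in $\Z^2$. There are only finitely many such lattices, so one lattice $\Gamma$, of index $D$ say, arises for infinitely many $k$. From now on we consider only these $k$.

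The lattice $\Gamma$ has a basis $(c,b),(0,d)$ with $c,d\geq1$, $cd=D$ and $0\leq b<d$. Let $\alpha:=(c\xi-b)/d$. If $v=q(c,b)+p(0,d)$ then $\Phi(v)=D|q|\cdot|q\alpha-p|$. The coordinate pairs $(q,p)$ of $v_k$ and of $w_k$ therefore both satisfy $q|q\alpha-p|<2/n<\varepsilon$, with $q\geq q_k/c$. These two pairs form a basis of $\Z^2$, so each is coprime and they represent two different nonzero classes modulo $2$. Passing to a subsequence, we may assume that the two classes do not depend on $k$. If one of them is $(1,0)$ then the other has $p$ odd, and $\alpha\in\mathcal{D}(\varepsilon)$. Otherwise they are $(1,1)$ and $(0,1)$, and on replacing $p$ by $p+q$ we see that $\alpha+1\in\mathcal{D}(\varepsilon)$.
\end{proof}

\section{Chains with two states per site}

In this section we encode the model in a chain with single-site space $\C^2$, whose basis states we call $0$ and $1$. A \emph{code word} is one of the four strings $1110x0y0$ with $x,y\in\{0,1\}$. Two occurrences of code words at different positions in a string cannot overlap. Indeed, if the second began at one of the positions $2,\ldots,8$ of the first, then one of its three initial ones would fall on position $4$, $6$ or $8$.

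Let $J\colon\C^4\to(\C^2)^{\otimes8}$ be an isometry which takes the standard basis to the four code words, and let $\Pi_j$ be the projection $JJ^*$ acting on the sites $j,\ldots,j+7$. Define an interaction on the sites $1,\ldots,16$, and an observable on eight sites, by
\[\tilde h_\alpha:=(J\otimes J)h_\alpha(J\otimes J)^*+3\Big(1-\sum_{j=1}^8\Pi_j\Big),\qquad\tilde\sigma:=J\sigma J^*.\]
The second term of $\tilde h_\alpha$ charges energy $3$ when site $8$ does not belong to a code word. Let $\tilde m(\alpha,\beta)$ be the value of $\tilde\sigma$ in the Gibbs state of $\tilde h_\alpha$.
\begin{proposition}\label{pr:qubit}
Proposition \ref{pr:window} remains true with $8\tilde m(\alpha,\beta)$ in place of $m(\alpha,\beta)$.
\end{proposition}
\begin{proof}
Define $\tilde P(\lambda)$ in the same way as $P(\lambda)$, using the translates of $\tilde h_\alpha$ and $\tilde\sigma$. The arguments of Lemma \ref{le:pressure} show that this limit exists and that $\tilde P(\lambda)-\tilde P(0)\geq\lambda\tilde m(\alpha,\beta)$. We claim that
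\begin{equation}\label{eq:compare}
\tfrac18P(\lambda)\leq\tilde P(\lambda)\leq\tfrac18P(\lambda)+2e^{-\beta+|\lambda|}.
\end{equation}

Changing the Hamiltonian on $[1,L]$ by boundary terms of bounded norm does not affect $\tilde P$. We may therefore charge energy $3$ for exactly those sites which do not belong to a code word contained in $[1,L]$. Call such sites \emph{uncovered}, and let $\tilde\Xi_L$ be the resulting partition function. Since code words cannot overlap, replacing one code word by another does not alter the set of positions at which code words occur. The exponent in $\tilde\Xi_L$ therefore preserves that set, which in turn is determined by the set of uncovered sites.

If there are $k$ uncovered sites then they can be filled in at most $2^k$ ways. The remaining sites form at most $k+1$ maximal runs of adjacent code words, and a run of $n$ code words contributes the factor $\Xi_n(\lambda)\leq e^{2\beta+nP(\lambda)}$. Hence
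\[\tilde\Xi_L\leq\sum_{k=0}^L\binom Lk2^ke^{-3\beta k}e^{2\beta(k+1)}e^{(L-k)P(\lambda)/8}=e^{2\beta}\big(e^{P(\lambda)/8}+2e^{-\beta}\big)^L.\]
Since $P(\lambda)\geq-|\lambda|$, this gives the upper bound in \eqref{eq:compare}. The term $k=0$ gives $\tilde\Xi_{8n}\geq\Xi_n(\lambda)$, and hence the lower bound.

Along an admissible sequence we have $qe^{-\beta}\to0$, so by \eqref{eq:compare} the conclusion of Lemma \ref{le:limitP} holds with $8\tilde P$ in place of $P$. The proof of Proposition \ref{pr:window} now applies without change.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

For $\varepsilon>0$ let $A(\varepsilon)$ be the constant provided by Proposition \ref{pr:window}. If $\alpha=p/q$ then \eqref{eq:window} holds for every $\beta\geq A(\varepsilon)q^3$, which proves (i).

If $q|q\alpha-p|<1/A(\varepsilon)$ then \eqref{eq:window} holds at $\beta=A(\varepsilon)q^3$. Consequently every $\alpha\in\mathcal{D}(1/A(\varepsilon))$ satisfies
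\begin{equation}\label{eq:final}
\liminf_{\beta\to\infty}m(\alpha,\beta)\leq-\tfrac35+\varepsilon,\qquad\limsup_{\beta\to\infty}m(\alpha,\beta)\geq\tfrac35-\varepsilon.
\end{equation}
By Lemma \ref{le:ae} the set $\bigcap_{k\geq1}\mathcal{D}(1/A(1/k))$ is a $G_\delta$ set of full measure, and is in particular dense. This proves (ii).

Now let $A:=A(1/10)$. If $N\geq A$ is an even integer, then all partial quotients of $\alpha=\frac12(\sqrt{N^2+4}-N)\in(0,1)$ are equal to $N$. Its convergents satisfy $q_k|q_k\alpha-p_k|<q_k/q_{k+1}\leq1/N$. Since $p_0=0$, $p_1=1$ and $p_{k+1}=Np_k+p_{k-1}$, their numerators are alternately even and odd. Thus $\alpha\in\mathcal{D}(1/A)$, and \eqref{eq:final} holds with $\varepsilon=\frac1{10}$. Next, choose $\xi$ with $e^{i\pi\xi}=(3+4i)/5$. This number is not an algebraic integer, so it is not a root of unity, and $\xi$ is irrational. By Lemma \ref{le:affine} some $\alpha\in\mathbb{Q}\xi+\mathbb{Q}$ belongs to $\mathcal{D}(1/A)$. For this $\alpha$ the number $e^{i\pi\alpha}$ is algebraic, and hence so are the entries of $h_\alpha$. This proves (iii).

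To prove (iv), fix a parity and an integer $k\geq1$. Consider the set of all $\alpha$ for which there exist $n\geq k$ and a fraction $p/q$ in least terms, with $p$ of the given parity, such that
\[\beta_n\geq A(1/k)q^3\qquad\text{and}\qquad A(1/k)\beta_n|q\alpha-p|^2<q.\]
This set is open, and it is dense because it contains every fraction whose numerator has the given parity. By Baire's theorem the intersection of these sets over all $k$ and both parities is a dense $G_\delta$ set. By Proposition \ref{pr:window} each of its elements has the required property. The proof of Theorem \ref{th:main} is complete.

It remains to deduce Corollary \ref{co:main}. The preceding argument uses no property of $m$ other than Proposition \ref{pr:window}. By Proposition \ref{pr:qubit} it therefore applies equally to $8\tilde m$, and $\tilde h_\alpha$ has no zero-temperature limit for almost every $\alpha$. Finally, let $\mathcal{F}$ be given by Lemma \ref{le:affine} with $\varepsilon=1/A$. For each $\xi\in\R$ form the chain with single-site space $\bigotimes_{f\in\mathcal{F}}\C^4$ which consists of independent layers, the layer indexed by $f$ having interaction $h_{f(\xi)}$. The resulting interaction is analytic in $\xi$, and its Gibbs state is the tensor product of those of the layers. When $\xi$ is irrational, \eqref{eq:final} shows that the magnetisation of at least one layer fails to converge. This proves the corollary.

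\end{document}
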